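\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\dot H^s(\R^N)}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Asymptotics for nonlocal critical problems with Hardy potential]
{A short proof of the asymptotic estimates for nonlocal critical
problems with the Hardy-Leray potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp two-sided estimate, due to Dipierro,
Montoro, Peral and Sciunzi, for the positive solutions of
\[
(-\Delta)^s u=\vartheta\frac{u}{|x|^{2s}}+u^{2_s^*-1},\qquad u\in\Hs .
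\]
Any two positive functions of finite energy that solve the equation up to
a bounded factor in front of the critical term turn out to be comparable.
One such function is obtained by gluing two powers of $|x|$. The upper and
the lower bound, at the origin and at infinity, thus come from a single
truncation argument. No weighted space, Harnack inequality or Kelvin
transform is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of the positive solutions of
\begin{equation}\label{eq:P}
(-\Delta)^s u=\vartheta\frac{u}{|x|^{2s}}+u^{2_s^*-1},\qquad u\in\Hs .
\end{equation}
Here $0<s<1$, $N>2s$, $2^*_s:=\frac{2N}{N-2s}$ and
\[
0<\vartheta<\Lambda_{N,s}:=2^{2s}
\frac{\Gamma^2(\frac{N+2s}{4})}{\Gamma^2(\frac{N-2s}{4})}.
\]
On smooth functions that are bounded together with their derivatives, the
fractional Laplacian is
\begin{equation}\label{eq:lap}
(-\Delta)^s\varphi(x):=\frac{c_{N,s}}{2}\int_{\R^N}
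\frac{2\varphi(x)-\varphi(x+y)-\varphi(x-y)}{|y|^{N+2s}}\,dy,
\end{equation}
with $c_{N,s}>0$ chosen so that its Fourier symbol is $|\xi|^{2s}$.
Let us fix the functional setting.

\begin{definition}
The space $\Hs$ consists of the functions $u\in L^{2^*_s}(\R^N)$ such that
$\|u\|^2_{\dot H^s}:=\langle u,u\rangle<+\infty$, where
\[
\langle u,\varphi\rangle:=\frac{c_{N,s}}{2}\int_{\R^N}\int_{\R^N}
\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\,dx\,dy
=\int_{\R^N}|\xi|^{2s}\,\widehat u\,\overline{\widehat\varphi}\,d\xi .
\]
\end{definition}

This is a Hilbert space in which $C_0^\infty(\R^N)$ is dense. Its elements
satisfy the Hardy and Sobolev inequalities
\begin{equation}\label{eq:HS}
\Lambda_{N,s}\int_{\R^N}\frac{w^2}{|x|^{2s}}\,dx\le\|w\|^2_{\dot H^s},
\qquad \|w\|_{L^{2^*_s}}\le C\|w\|_{\dot H^s},
\end{equation}
see \cite{He} and \cite[Theorem 6.5]{DPV}. We write
\[
L:=(-\Delta)^s-\frac{\vartheta}{|x|^{2s}},\qquad
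\cL(u,\varphi):=\langle u,\varphi\rangle
-\vartheta\int_{\R^N}\frac{u\varphi}{|x|^{2s}}\,dx .
\]

\begin{definition}\label{def:sol}
Let $u\in\Hs$ and $f\in L^{\frac{2N}{N+2s}}(\R^N)$. By $Lu=f$ we mean that
$\cL(u,\varphi)=\int_{\R^N}f\varphi\,dx$ for all $\varphi\in\Hs$. The
relations $Lu\le f$ and $Lu\ge f$ are understood in the same way, with
$\varphi\ge0$. A function $u\ge 0$ solves \eqref{eq:P} if
$Lu=u^{2^*_s-1}$.
\end{definition}

The exponents of the problem come from the classical formula for the
fractional Laplacian of a power: if $0<a<N-2s$ and
$\varphi\in C_0^\infty(\R^N)$, then
\begin{equation}\label{eq:power}
\int_{\R^N}\frac{(-\Delta)^s\varphi}{|x|^{a}}\,dx
=\Psi(a)\int_{\R^N}\frac{\varphi}{|x|^{a+2s}}\,dx,\qquad
\Psi(a):=2^{2s}\frac{\Gamma(\frac{a+2s}{2})\Gamma(\frac{N-a}{2})}
{\Gamma(\frac{N-a-2s}{2})\Gamma(\frac a2)}.
\end{equation}
One has $\Psi(a)=\Psi(N-2s-a)$, and $\Psi$ is an increasing bijection from
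$(0,\frac{N-2s}{2})$ onto $(0,\Lambda_{N,s})$. For these facts see
\cite[Section 3]{FLS} or \cite[Proposition 2.1]{GRSZ}. Hence $\vartheta$
determines two numbers $\alpha$ and $\beta$ by
\begin{equation}\label{eq:ab}
\Psi(\alpha)=\Psi(\beta)=\vartheta,\qquad
0<\alpha<\frac{N-2s}{2}<\beta=N-2s-\alpha .
\end{equation}

For $s=1$ the positive solutions of \eqref{eq:P} were found explicitly by
Terracini \cite{Te}. For $0<s<1$ and $\vartheta=0$ they were classified by
Chen, Li and Ou \cite{CLO}. In the present range of parameters, Dipierro,
Montoro, Peral and Sciunzi \cite{DMPS} showed that positive solutions exist
and are radial, two facts that we neither use nor reprove. Our subject is
their main estimate \cite[Theorem 1.7]{DMPS}, which compares every positive
solution with the fractional analogue of Terracini's profile.

\begin{theorem}\label{thm:main}
Let $u\in\Hs$, $u\ge0$, $u\not\equiv0$, solve \eqref{eq:P}, and set
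$\eta:=1-\frac{2\alpha}{N-2s}$. Then $u$ has a representative that is
continuous in $\R^N\setminus\{0\}$, and for some $c,C>0$
\begin{equation}\label{eq:main}
\frac{c}{\big(|x|^{1-\eta}(1+|x|^{2\eta})\big)^{\frac{N-2s}{2}}}
\le u(x)\le
\frac{C}{\big(|x|^{1-\eta}(1+|x|^{2\eta})\big)^{\frac{N-2s}{2}}}
\qquad\text{for all }x\ne0 .
\end{equation}
\end{theorem}

The constants must depend on $u$, because \eqref{eq:P} is scale invariant.

In \cite{DMPS} the ground state representation of \cite{FLS} turns
\eqref{eq:P} into an equation for $|x|^\alpha u$ in a weighted space. The
upper bound near the origin then comes from Moser's iteration and the lower
bound from a weighted weak Harnack inequality, and the Kelvin transform
carries both to infinity. Ghoussoub, Robert, Shakerian and Zhao \cite{GRSZ}
follow this scheme for Hardy-Sobolev nonlinearities, and prove in addition
that $|x|^\alpha u$ and $|x|^\beta u$ have limits at $0$ and at infinity,
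respectively. Recently Li, Shen and Wang \cite{LSW}, inspired by the local
work of Xiang \cite{X}, gave a different proof that covers the fractional
$p$-Laplacian as well. It uses local estimates with tails, a weak Harnack
inequality, a preliminary decay estimate, and a subsolution and a
supersolution at each of the two ends. Sharp bounds for the Green function
of $L$ are also available \cite{BBGM}, but they rest on the heat kernel
estimates of \cite{BGJP}.

The proof below needs only \eqref{eq:HS}, \eqref{eq:power} and the
fundamental solution of $(-\Delta)^s$. Its point is that \emph{any two
positive functions in $\Hs$ satisfying $|Lw|\le Cw^{2^*_s-1}$ are
comparable}. It is therefore enough to exhibit one such function $H$. The
sign of $LH$ is irrelevant, so $H$ can be built with an arbitrary cutoff.
Moreover, the lower bound for $u$ is just the upper bound with $u$ and $H$
interchanged.

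The iteration that we use is the classical one of De Giorgi \cite{DG} and
Stampacchia \cite{St}. We run it on the level sets of the quotient of two
functions, which takes the place of the substitution $|x|^\alpha u$ of
\cite{FLS,DMPS}. Cutoffs of $|x|^{-\alpha}$ and $|x|^{-\beta}$, and the
error of order $|x|^{-N-2s}$ that they produce at infinity, already appear
in the barriers of \cite{LSW}.

\medskip

Section \ref{sec:comp} contains the comparison principle. In Section
\ref{sec:asym} we construct $H$ and deduce Theorem \ref{thm:main}.

\medskip

\noindent{\bf Notation.} We set $q:=2^*_s-1=\frac{N+2s}{N-2s}>1$,
$a^+:=\max\{a,0\}$ and $B_r:=\{|x|<r\}$. The letter $C$ stands for positive
constants, not always the same.

\section{A comparison principle up to a constant factor}\label{sec:comp}

If $z\in\Hs$, then $z^+\in\Hs$. Since $(a-b)(a^+-b^+)\ge(a^+-b^+)^2$ for
$a,b\in\R$, and $zz^+=(z^+)^2$, we get from \eqref{eq:HS} that
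\begin{equation}\label{eq:coercive}
\cL(z,z^+)\ge\cL(z^+,z^+)
\ge\Big(1-\frac{\vartheta}{\Lambda_{N,s}}\Big)\|z^+\|^2_{\dot H^s}
\ge S\|z^+\|^2_{L^{q+1}},
\end{equation}
with $S=S(N,s,\vartheta)>0$. This is all that the next result requires of
the bilinear form $\cL$.

\begin{proposition}\label{pro:comp}
Let $u,v\in\Hs$, with $v>0$ a.e., and suppose that for some $A>0$
\[
Lu\le A|u|^q\qquad\text{and}\qquad Lv\ge-Av^q .
\]
Then there is $M>0$ such that $u\le Mv$ a.e.\ in $\R^N$.
\end{proposition}

\begin{proof}
For $t\ge1$ let
\[
w_t:=(u-tv)^+,\qquad F(t):=\|w_t\|_{L^{q+1}} .
\]
The function $F$ is nonincreasing. Since $w_t\le|u|$ and $v>0$ a.e.,
dominated convergence gives $F(t)\to0$ as $t\to+\infty$. We must show that
$F$ vanishes at some finite $t$.

Let $1\le r<t$. On the set $\{w_t>0\}$ we have $0<v<u/t$, and so
\[
tv^q\le (tv)^q\le u^q\qquad\text{and}\qquad w_r=u-rv\ge\frac{t-r}{t}\,u .
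\]
Using \eqref{eq:coercive} with $z=u-tv$, and then the two hypotheses with
test function $w_t$, we find
\[
SF(t)^2\le\cL(u-tv,w_t)\le A\int_{\R^N}(|u|^q+tv^q)\,w_t\,dx
\le2A\Big(\frac{t}{t-r}\Big)^q\int_{\R^N}w_r^q\,w_t\,dx .
\]
By H\"older's inequality the last integral is at most $F(r)^qF(t)$. Thus
\begin{equation}\label{eq:rec}
F(t)\le\frac{2A}{S}\Big(\frac{t}{t-r}\Big)^qF(r)^q
\qquad\text{for }1\le r<t .
\end{equation}

Put $K:=2^{2q+1}A/S$ and $\rho:=2^{-q/(q-1)}<1$, so that $(2\rho)^q=\rho$.
Fix $m\ge1$ so large that $KF(m)^{q-1}\le\rho$, and let $t_k:=(2-2^{-k})m$.
We claim that
\[
F(t_k)\le\rho^kF(m)\qquad\text{for all }k\ge0 .
\]
This is clear for $k=0$. If it holds for $k$, then \eqref{eq:rec} and the
bound $t_{k+1}/(t_{k+1}-t_k)\le2^{k+2}$ give
\[
F(t_{k+1})\le K2^{kq}F(t_k)^q\le K(2\rho)^{kq}F(m)^q
=K\rho^kF(m)^q\le\rho^{k+1}F(m),
\]
which proves the claim. Therefore $F(2m)\le F(t_k)\to0$, that is,
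$u\le2mv$ a.e.
\end{proof}

\section{Asymptotic estimates and proof of Theorem \ref{thm:main}}
\label{sec:asym}

\subsection{An approximate solution}
Fix $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$.
With $\alpha$ and $\beta$ as in \eqref{eq:ab}, define
\[
H(x):=\zeta(x)|x|^{-\alpha}+(1-\zeta(x))|x|^{-\beta}.
\]
Both exponents lie in $(0,N-2s)$, so $H\ge(1+|x|)^{-(N-2s)}$. Equivalently,
\begin{equation}\label{eq:Hq}
H^q\ge(1+|x|)^{-N-2s}.
\end{equation}

\begin{lemma}\label{lem:H}
We have $H\in\Hs$ and $LH=f$, with $|f|\le CH^q$.
\end{lemma}

\begin{proof}
Let $\chi(x):=\zeta(x)-\zeta(2x)$, which belongs to
$C_0^\infty(\R^N\setminus\{0\})$. For $x\neq0$, telescoping gives
\[
H(x)=\sum_{j\le0}\chi(2^{-j}x)|x|^{-\alpha}
+\sum_{j\ge1}\chi(2^{-j}x)|x|^{-\beta}.
\]
By scaling, the $\dot H^s$ norm of $\chi(2^{-j}x)|x|^{-a}$ equals
$C_a2^{j(\frac{N-2s}{2}-a)}$. As $\alpha<\frac{N-2s}{2}<\beta$, both series
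converge in $\Hs$. Hence $H\in\Hs$.

Now consider
\[
h_0:=H-|x|^{-\alpha}=(1-\zeta)\big(|x|^{-\beta}-|x|^{-\alpha}\big),\qquad
h_\infty:=H-|x|^{-\beta}=\zeta\big(|x|^{-\alpha}-|x|^{-\beta}\big).
\]
By \eqref{eq:power} and \eqref{eq:ab}, for every
$\varphi\in C_0^\infty(\R^N)$,
\begin{equation}\label{eq:two}
\cL(H,\varphi)=\int_{\R^N}H\,L\varphi\,dx=\int_{\R^N}h_0\,L\varphi\,dx
=\int_{\R^N}h_\infty\,L\varphi\,dx .
\end{equation}
The function $h_0$ is smooth, is bounded together with its derivatives, and
vanishes in $B_1$. So $f:=Lh_0$, computed pointwise from \eqref{eq:lap}, is
bounded in $\R^N$, and Fubini's theorem gives
\begin{equation}\label{eq:f}
\cL(H,\varphi)=\int_{\R^N}h_0\,L\varphi\,dx=\int_{\R^N}f\varphi\,dx .
\end{equation}
The function $h_\infty$ is integrable and supported in $B_2$. Comparing
\eqref{eq:f} with the last term of \eqref{eq:two}, for $\varphi$ supported
in $\{|x|>4\}$, we obtain
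\[
f(x)=-c_{N,s}\int_{B_2}\frac{h_\infty(y)}{|x-y|^{N+2s}}\,dy
\qquad\text{for }|x|>4 .
\]
Consequently $|f|\le C(1+|x|)^{-N-2s}$ in $\R^N$, and $|f|\le CH^q$ by
\eqref{eq:Hq}. In particular $f\in L^{\frac{2N}{N+2s}}(\R^N)$, so the
identity $\cL(H,\varphi)=\int_{\R^N}f\varphi\,dx$ extends by density to all
$\varphi\in\Hs$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first check that $u$ is positive. Let
$g:=\vartheta|x|^{-2s}u+u^q\ge0$, and let $\Phi(x)=C|x|^{2s-N}$ be the
fundamental solution of $(-\Delta)^s$. If $0\le\psi\in C_0^\infty(\R^N)$,
then $\Phi*\psi$ has Fourier transform $|\xi|^{-2s}\widehat\psi$ (see
\cite[Theorem 5.9]{LL}), and it belongs to $\Hs$ because $N>2s$. Testing
the equation with it, we get
\[
\int_{\R^N}u\psi\,dx=\langle u,\Phi*\psi\rangle
=\int_{\R^N}g\,(\Phi*\psi)\,dx=\int_{\R^N}(\Phi*g)\,\psi\,dx .
\]
Since $g\not\equiv0$, it follows that $u=\Phi*g>0$ a.e.

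Thanks to Lemma \ref{lem:H}, Proposition \ref{pro:comp} now applies both to
the pair $(u,H)$ and to the pair $(H,u)$. Hence, for some $M>0$,
\begin{equation}\label{eq:uH}
M^{-1}H\le u\le MH\qquad\text{a.e.\ in }\R^N .
\end{equation}
As $(1-\eta)\frac{N-2s}{2}=\alpha$ and $(1+\eta)\frac{N-2s}{2}=\beta$, the
profile in \eqref{eq:main} lies between two positive multiples of $H$. This
proves \eqref{eq:main} almost everywhere.

To have it at every $x\neq0$, it remains to see that the representative
$\Phi*g$ is continuous there. By \eqref{eq:uH} we have
$u\le C|x|^{-\frac{N-2s}{2}}$, and so $g\le C|x|^{-\frac{N+2s}{2}}$ a.e.
Let $B$ be an open ball with $0\notin\overline B$. Then
$\Phi*(g\mathbf 1_B)$ is continuous, because $g$ is bounded in $B$ and
$\Phi\in L^1_{\rm loc}(\R^N)$. Also, $\Phi*(g\mathbf 1_{\R^N\setminus B})$
is continuous in $B$ by dominated convergence, because
$2s<\frac{N+2s}{2}<N$. The proof is complete. \qed

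\begin{remark}
The argument does not depend on the exact form of the nonlinearity. Let
$u\in\Hs$, possibly changing sign, satisfy $Lu=f$ with $|f|\le A|u|^q$.
Proposition \ref{pro:comp}, applied to $(\pm u,H)$, gives the upper bound
in \eqref{eq:main} for $|u|$, almost everywhere. If $u>0$ a.e., the pair
$(H,u)$ gives the lower bound too, whatever the sign of $f$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBGM} M. Bhakta, A. Biswas, D. Ganguly, L. Montoro,
\emph{Integral representation using Green function for fractional Hardy
equation}, arXiv:1907.00186.

\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski, D. Pilarczyk,
\emph{Fractional Laplacian with Hardy potential}, Comm. Partial
Differential Equations 44 (2019), 20--50.

\bibitem{CLO} W. Chen, C. Li, B. Ou, \emph{Classification of solutions for
an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e
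l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem.
Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25--43.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's
guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012),
521--573.

\bibitem{DMPS} S. Dipierro, L. Montoro, I. Peral, B. Sciunzi,
\emph{Qualitative properties of positive solutions to nonlocal critical
problems involving the Hardy-Leray potential}, Calc. Var. Partial
Differential Equations 55 (2016), Art. 99; arXiv:1506.07317.

\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer,
\emph{Hardy-Lieb-Thirring inequalities for fractional Schr\"odinger
operators}, J. Amer. Math. Soc. 21 (2008), 925--950.

\bibitem{GRSZ} N. Ghoussoub, F. Robert, S. Shakerian, M. Zhao, \emph{Mass
and asymptotics associated to fractional Hardy-Schr\"odinger operators in
critical regimes}, Comm. Partial Differential Equations 43 (2018),
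859--892; arXiv:1704.08658.

\bibitem{He} I. W. Herbst, \emph{Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977), 285--294.

\bibitem{LSW} J. Li, Y. Shen, Z. Wang, \emph{Asymptotic behaviors of
solutions to the critical fractional $p$-Laplace equations with Hardy
potential}, arXiv:2611.15648 (2026).

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Graduate
Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus}, Ann.
Inst. Fourier (Grenoble) 15 (1965), 189--257.

\bibitem{Te} S. Terracini, \emph{On positive entire solutions to a class of
equations with a singular coefficient and critical exponent}, Adv.
Differential Equations 1 (1996), 241--264.

\bibitem{X} C.-L. Xiang, \emph{Asymptotic behaviors of solutions to
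quasilinear elliptic equations with critical Sobolev growth and Hardy
potential}, J. Differential Equations 259 (2015), 3929--3954.

\end{thebibliography}

\end{document}
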